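\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\db}{\bar\partial}
\newcommand{\xx}{\langle x\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[CSC Bergman metrics and $C^{1,1}$ boundary points]{CSC Bergman metrics are Einstein on pseudoconvex domains with a $C^{1,1}$ strongly pseudoconvex point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Bergman metric of constant scalar curvature on a pseudoconvex domain in $\C^n$, $n\ge3$, is K\"ahler--Einstein as soon as the boundary is strongly pseudoconvex and of class $C^{1,1}$ near one point. The same holds for extremal Bergman metrics. Earlier results required $C^\infty$ regularity near that point.
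\end{abstract}
\maketitle

\section{csc Bergman metrics and boundary regularity}

Consider a pseudoconvex domain $\Omega\subset\C^n$, bounded or not, with diagonal Bergman kernel $K_\Omega$ and boundary distance $\delta$. Where the Bergman metric $g_\Omega=\partial\db\log K_\Omega$ is defined, let $S_\Omega$ be its scalar curvature and set
\[
J_\Omega=\frac{\det g_\Omega}{K_\Omega},\qquad c_n=J_{\B^n}=\frac{(n+1)^n\pi^n}{n!}.
\]
Since $\mathrm{Ric}+g_\Omega=-\partial\db\log J_\Omega$, we have $\Delta_{g_\Omega}\log J_\Omega=-(S_\Omega+n)$. The metric is \emph{csc} if $S_\Omega$ is constant, and \emph{extremal} if the $(1,0)$-gradient of $S_\Omega$ is holomorphic.

Sha \cite{S} used this identity to show that a csc Bergman metric on a smoothly bounded strongly pseudoconvex domain is Einstein. For $n\ge3$, Huang and Li \cite{HL} proved that the csc condition makes every $C^\infty$ strongly pseudoconvex point spherical. Li and Liu \cite{LL} deduced that one such point forces the metric to be Einstein. Ebenfelt and Ganguly \cite{EG} obtained this independently, also for $n=2$ and for extremal metrics. The arguments of \cite{HL,LL,EG} rest on Fefferman's expansion and on Chern--Moser invariants, which involve at least four derivatives of the boundary.

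We work with the regularity that is needed to have a bounded Levi form. Call $p\in\partial\Omega$ a \emph{$C^{1,1}$ strongly pseudoconvex point} if near $p$ the domain is the region above the graph of a function with Lipschitz gradient, and the Levi form, which exists almost everywhere, is bounded below by a positive constant.

\begin{theorem}\label{main}
Let $\Omega\subset\C^n$, $n\ge3$, be a pseudoconvex domain with a $C^{1,1}$ strongly pseudoconvex boundary point $p$. The following are equivalent:
\begin{enumerate}
\item $g_\Omega$ is extremal near $p$;
\item $g_\Omega$ is csc near $p$;
\item $S_\Omega+n=O(\delta^k)$ near $p$ for every $k$;
\item $J_\Omega\equiv c_n$, and $g_\Omega$ is a K\"ahler--Einstein metric on all of $\{K_\Omega>0\}$.
\end{enumerate}
\end{theorem}

Taking for $p$ a boundary point farthest from the origin gives the first corollary.

\begin{corollary}
On a bounded pseudoconvex domain in $\C^n$, $n\ge3$, with $C^2$ boundary, an extremal or csc Bergman metric is K\"ahler--Einstein.
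\end{corollary}

\begin{corollary}\label{balanced}
A bounded balanced pseudoconvex domain in $\C^n$, $n\ge3$, with a $C^{1,1}$ strongly pseudoconvex point and csc Bergman metric is a linear image of $\B^n$.
\end{corollary}

The main step extends the theorem of Huang and Li. We call $p_0\in\partial\Omega$ \emph{spherical} if a one-sided neighborhood of $p_0$ is mapped onto a one-sided neighborhood in $\B^n$ of a point of the sphere by a biholomorphism which extends to a homeomorphism up to the boundary near $p_0$.

\begin{theorem}\label{spherical}
Let $\Omega$ and $p$ be as in Theorem \ref{main}, and suppose that
\begin{equation}\label{hyp}
S_\Omega+n=O(\delta^3)\quad\text{near }p.
\end{equation}
Then every boundary point $p_0$ near $p$ at which $\partial\Omega$ is twice differentiable is spherical. This applies to almost every boundary point near $p$.
\end{theorem}

\begin{remark}
Two questions are left open. The proof does not cover $n=2$. We also do not know whether the conditions of Theorem \ref{main} force constant holomorphic sectional curvature for general $\Omega$. For smoothly bounded $\Omega$ they do, by the solution of the Cheng--Yau conjecture in \cite{HHLS}.
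\end{remark}

The proof has four steps. Section 2 shows, by scaling (see \cite{KK}) and the maximum principle, that $J_\Omega\to c_n$ at a power rate. For a general $C^{1,1}$ boundary the scaling limits need not be balls, so even the convergence uses \eqref{hyp}. Section 3 computes the second variation of $J$ at the ball for rough perturbations. An improvement of flatness in the manner of De Giorgi and Campanato then gives decay of the Bochner tensor. Section 4 improves this decay by a stress--energy identity of the type used by Price \cite{P}, and builds a map to the ball. Section 5 concludes by real analyticity. This last step follows the real-analytic case in \cite{LL}, and needs no Carleman estimate.

\section{Decay of the Bergman invariant function near a strongly pseudoconvex point}

Put $N=n+1$ and
\[
t=K_\Omega^{-1/N},\qquad \Phi=-\log t,\qquad g=\partial\db\Phi=g_\Omega/N,\qquad u=\log(c_n/J_\Omega).
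\]
Norms of tensors, $\nabla$ and $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$ refer to $g$. Then
\begin{equation}\label{basic}
\mathrm{Ric}=-Ng+\partial\db u,\qquad \Delta u=N(S_\Omega+n),\qquad \Delta t^a=a(a|\partial\Phi|^2-n)t^a .
\end{equation}
Let $\Theta_{i\bar jk\bar l}=R_{i\bar jk\bar l}+g_{i\bar j}g_{k\bar l}+g_{i\bar l}g_{k\bar j}$, which vanishes for the ball. Its trace-free part is the Bochner tensor $W$, and $\Theta-W$ is a universal linear expression in $\partial\db u$. Elements of Bergman spaces are treated as $n$-forms when coordinates are changed.

\begin{theorem}\label{decay}
Under \eqref{hyp}, $u=O(\delta^a)$ near $p$ for some $a>0$. If $|\partial\Phi|\to1$ as $\delta\to0$ near a boundary point $p_0$ close to $p$, then $u=O(\delta^a)$ near $p_0$ for every $a<3$.
\end{theorem}

\subsection{Cutting off and scaling}
Write $z=(z',\lambda)$, $\lambda=s+iy$, $x=(z',s)$, and
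\[
\|z\|=(|z'|^4+|\lambda|^2)^{1/4},\quad B_r=\{\|z\|<r\},\quad I_r=\{x:|z'|<r,\ |s|<r^2\}.
\]
\emph{Rescaling by $r$} means the substitution $(z',\lambda)\mapsto(rz',r^2\lambda)$. It replaces a graph function $\varphi$ by $r^{-2}\varphi(rz',r^2s)$. For $q\in\partial\Omega$ near $p$ we use unitary affine coordinates centered at $q$ in which $\Omega=\{y>\varphi_q(x)\}$ locally and $d\varphi_q(0)=0$.

A pseudoconvex domain $\Omega'$ is \emph{$L$-admissible} in a holomorphic chart containing $B_{2L}$ if it carries a plurisubharmonic function $0\le\psi\le1$ whose complex Hessian is at least $c(L^{-2}|dz'|^2+L^{-4}|d\lambda|^2)$ on $\Omega'\cap B_{2L}$.

Our domain is $r$-admissible at $q$ for all small $r$, with $c$ uniform in $q$ and $r$. Indeed, $\rho=(\varphi_p-y)+M(\varphi_p-y)^2$ is uniformly strictly plurisubharmonic near $p$ for large $M$. For small $c',c''>0$, the function $\rho_q=\max(\rho-c'|z-q|^2,-c'')$ extends by $-c''$ to a plurisubharmonic function on $\Omega$. Take $\psi=\exp(\rho_q/r^2)$.

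Let $\chi_L$ be the dilate of a fixed cutoff, equal to $1$ on $B_{L/2}$ and supported in $B_L$. Let $m=(\|z\|/L)^{2N}$ on $B_L$ and $m=1$ elsewhere.

\begin{lemma}\label{cut}
If $\Omega'$ is $L$-admissible and $f\in A^2(\Omega'\cap B_L)$, there is $v$ with $\chi_Lf-v\in A^2(\Omega')$ and
$\|v/m\|_{L^2(\Omega')}\le C(n,c)\|f\|_{L^2(\Omega'\cap B_L\setminus B_{L/2})}$.
\end{lemma}

\begin{proof}
Rescale to $L=1$. For large $M$, the weight $\psi'=M\psi+4N\chi_2\log\|z\|$ is plurisubharmonic, its Hessian dominates the Euclidean metric on $\Omega'\cap B_1$, and $e^{-\psi'}\asymp m^{-2}$. Solve $\db v=f\db\chi_1$ by the H\"ormander--Demailly estimate for $(n,1)$-forms \cite{D}, which gives $\int|v|^2e^{-\psi'}\lesssim\int|f\db\chi_1|^2e^{-\psi'}$.
\end{proof}

Let $q_j$ be boundary points near $p$ and let $r_j\to0$. Let $\Omega_j$ be $\Omega$ rescaled by $r_j$ at $q_j$. A subsequence of the graph functions converges locally uniformly to a $C^{1,1}$ function $\varphi_\infty(z')$ whose complex Hessian is bounded below by a positive constant. We call $\Omega_\infty=\{y>\varphi_\infty(z')\}$ a \emph{scaling limit}.

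\begin{lemma}\label{scale}
Along this subsequence $K_{\Omega_j}\to K_{\Omega_\infty}$ in $C^\infty_{\rm loc}(\Omega_\infty)$. The kernel and the Bergman metric of $\Omega_\infty$ are positive.
\end{lemma}

\begin{proof}
The two-variable kernels form a normal family, so pointwise convergence on the diagonal suffices. Fatou's lemma applied to extremal functions gives $\limsup K_{\Omega_j}\le K_{\Omega_\infty}$. Conversely, for $f\in A^2(\Omega_\infty)$ and $a>0$, the function $f(z',\lambda+ia)$ is holomorphic near $\overline\Omega_\infty$. Apply Lemma \ref{cut} to it on $\Omega_j$, and let $j\to\infty$, $L\to\infty$, $a\to0$ in this order. This gives $\liminf K_{\Omega_j}\ge|f|^2/\|f\|^2$. Finally, $e^{\varphi_\infty-y}$ is bounded and strictly plurisubharmonic on $\Omega_\infty$, so $L^2$ estimates with a logarithmic pole realize every finite jet in $A^2(\Omega_\infty)$.
\end{proof}

Every point of $\Omega$ near $p$ becomes $o=(0,i)$ after rescaling by $\delta^{1/2}$ at its nearest boundary point. By compactness, Lemma \ref{scale} therefore gives
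\begin{equation}\label{metric}
t\asymp\delta,\qquad g\asymp\frac{|dz|^2}{\delta}+\frac{|\partial\rho|^2}{\delta^2}\qquad\text{near }p.
\end{equation}
It also shows that $u$, $\partial\Phi$, $\Theta$ and all their derivatives are uniformly bounded on a fixed ball about $o$ in these charts. By interpolation, a bound $O(\delta^a)$ for the $L^2$ norm of $u$ or $W$ on these balls gives the pointwise bound $O(\delta^{a'})$, for every $a'<a$, for the same tensor and its derivatives.

If $\varphi_\infty$ is quadratic, we call $\Omega_\infty$ a \emph{quadric}. A polynomial automorphism with constant Jacobian maps it to the Siegel domain $\Sigma=\{y>|z'|^2\}$, so on it $u=0$, $\Theta=0$ and $|\partial\Phi|=1$. In particular,
\begin{equation}\label{ae}
u\to0,\quad S_\Omega\to-n\quad\text{along the normal at each point of twice differentiability.}
\end{equation}

\subsection{Proof of Theorem \ref{decay}}
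We first show that $u\to0$ at every boundary point $q$ near $p$. Take a small ball $U$ about $q$, and $M$ so large that $V=u-M|z-q|^2<0$ near $\partial U$. Suppose that $\mu=\limsup_{\delta\to0}V$, taken in $U$, is positive. Rescale along a sequence realizing $\mu$. By \eqref{hyp} and \eqref{basic}, the function $u$ of the scaling limit is harmonic. It attains its maximum at $o$, so it is a constant, at least $\mu$. This contradicts \eqref{ae} applied to $\Omega_\infty$, whose boundary is again $C^{1,1}$ and strongly pseudoconvex. Hence $\limsup_{z\to q}u\le0$. The same argument applies to $-u$.

Now let $|\partial\Phi|^2\le A$ in the region considered. Suppose that $u=O(t^a)$ with $a\ge0$, and let $a<a'\le a+\frac12$ and $a'<\min(n/A,3)$. By \eqref{basic} and \eqref{metric},
\[
\Delta(|z-q|^2t^a)\le Ct^{a+1/2},\qquad \Delta t^{a'}\le-ct^{a'},\qquad|\Delta u|\le Ct^3 .
\]
For $1\ll M\ll M'$, the maximum principle gives $|u|\le M|z-q|^2t^a+M't^{a'}$ on $\Omega\cap U$, uniformly in $q$. Choosing $q$ nearest to $z$ yields $u=O(t^{a'})$. Finitely many such steps, starting from $a=0$, prove both assertions. \qed

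\section{Second variation of the Bergman invariant and decay of the Bochner tensor}

From now on we assume \eqref{hyp} and fix $p_0$ as in Theorem \ref{spherical}.

\begin{theorem}\label{bochner}
All scaling limits at points near $p_0$ are quadrics. Near $p_0$ we have $\nabla^ku=O(\delta^a)$ for all $k$ and all $a<3$, and $W=O(\delta^{1+c_1})$ for some $c_1\in(0,1)$.
\end{theorem}

\subsection{The second variation}
The Cayley map $\zeta=(2z',\lambda-i)/(\lambda+i)$ takes $(\Sigma,o)$ to $(\B^n,0)$. With $\tau=y-|z'|^2$, it satisfies $1-|\zeta|^2=4\tau/|\lambda+i|^2$.

Let $\sigma$ be normalized measure on the sphere. For $H\in L^2(\sigma)$ let $H_{k,l}$ be its component in the spherical harmonics of bidegree $(k,l)$. Put $H^\perp=\sum_{k,l\ge2}H_{k,l}$ and $H^\top=H-H^\perp$. The part $H^\top$ corresponds to deformations of the ball by holomorphic vector fields; compare \cite{HMM}. Set
\[
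\xx=1+|z'|^2+|s|,\qquad [h]=|h|+\xx|\partial_sh| .
\]

\begin{proposition}\label{second}
Fix $\theta\in(0,1]$ and $C_0$, and let $\varepsilon$ be small. Let $h(x)$ be real, Lipschitz and compactly supported, with
\begin{equation}\label{H}
[h]\le\min\bigl(\xx/10,\ C_0\varepsilon^\theta\xx^2\bigr),\qquad\int[h]^2\xx^{-n-4}dx\le C_0\varepsilon^2 .
\end{equation}
Let $\Omega'$ coincide in $B_{2L}$ with $D=\{\tau>h(x)\}$, where $L\ge\varepsilon^{-1/2}/C_0$. Suppose that $D$ and $\Omega'$ are pseudoconvex and $L$-admissible with constant $1/C_0$. Regard $H=4nh/|\lambda+i|^2$ on $\partial\Sigma$ as a function on the sphere. Then, with $c=\theta/(8N)$,
\[
u_{\Omega'}(o)=\frac N{2n}\|H^\perp\|^2+O(\varepsilon^{2+c}),\qquad |W_{\Omega'}(o)|\lesssim\|H^\perp\|+\varepsilon^2,
\]
and $H^\top/\varepsilon$ lies in a compact subset of $L^2(\sigma)$. This set and the constants depend only on $n,\theta,C_0$.
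\end{proposition}

\begin{proof}
Put $\kappa=\varepsilon^{2c}$ and $\Sigma_\kappa=\{|\zeta|<1-\kappa\}$. We have $|\lambda+i|\asymp\xx$ for $-\xx/10\le\tau\le2\xx$. Hence \eqref{H} gives $\Sigma_\kappa\Subset D$, and $|\zeta|<1+\kappa/2$ both on $D$ and on the layer $|\tau|\le|h|$. Let $\Pi$ be the Bergman projection of $\Sigma$.

\emph{Step 1: an exact formula.} Let $P$ be $\det\zeta'$ times a function of $\zeta$ holomorphic near $\{|\zeta|\le1+\kappa/2\}$. Suppose that $\ell_P(f)=\langle f,P\rangle_\Sigma$ is given by integration against an $L^2$ density on $\Sigma_\kappa$, so that it also acts on $A^2(D)$. Fix a smooth function $\eta$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Define
\[
\beta_P(x)=\frac12\int_{-h}^h\overline P\,d\tau,\qquad
\overline{\Gamma_P}=2i\,\partial_{\bar\lambda}\Bigl(\beta_P\,\eta\Bigl(\frac{\tau-h}{\xx}\Bigr)\Bigr).
\]
We claim that
\begin{equation}\label{exact}
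\ell_P(f)=\langle f,P+\Gamma_P\rangle_D\qquad(f\in A^2(D)).
\end{equation}
First replace $f$ by $f_a=f(z',\lambda+ia)$ with $a>\sup|h|$. On a slice $z'=\text{const}$, let $\tilde P$ be a primitive of $P$ and put $b(\lambda)=\overline{\tilde P(\lambda)-\tilde P(\bar\lambda+2i|z'|^2)}$. Then $\partial_{\bar\lambda}b=\overline P$, $b=0$ on $\partial\Sigma$, and $b=-2i\beta_P$ on $\partial D$. Apply Stokes' theorem on each slice, first between the two boundaries and then in $D$:
\[
\ell_P(f_a)-\langle f_a,P\rangle_D=\int dV(z')\int_{\partial D}f_a\beta_P\,d\lambda=\langle f_a,\Gamma_P\rangle_D .
\]
As $h$ is Lipschitz, the map $a\mapsto f_a\in A^2(D)$ is real analytic for $a>0$ and continuous at $0$. This proves \eqref{exact}.

\emph{Step 2: the kernel to first order.} Now let $P$ be $\det\zeta'$ times a polynomial in $\zeta$ of degree at most $2$, with $\|P\|_\Sigma\le1$. Then $\ell_P$ depends only on the $2$-jet at $o$. On $\Sigma$ put
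\[
\overline{\Gamma^0}=2i\,\partial_{\bar\lambda}\bigl(h\,\overline P|_{\tau=0}\,\eta(\tau/\xx)\bigr),\qquad Q^0=\Pi\Gamma^0,\qquad Q=\Pi(1_{\Sigma_\kappa}\Gamma^0).
\]
By Stokes' theorem, $\langle f,Q^0\rangle_\Sigma=\int_{\partial\Sigma}fh\overline P\,dx$ for $f\in A^2(\Sigma)$ smooth up to $\partial\Sigma$. Both $\Gamma_P$ and $\Gamma^0$ vanish for $\tau>2\xx$, and
\[
|\Gamma_P|+|\Gamma^0|\lesssim[h]\xx^{-N-1},\qquad|\Gamma_P-\Gamma^0|\lesssim[h]^2\xx^{-N-2}.
\]
The squared $L^2$ norm of the difference is $\lesssim\varepsilon^{2\theta}\int[h]^2\xx^{-2n-1}dx\lesssim\varepsilon^{2+2\theta}$, because $2n+1\ge n+4$. Over each $x$, the part of either support outside $\Sigma_\kappa$ has length $O(\kappa\xx^2)$. Thus
\begin{equation}\label{shell}
\|\Gamma^0\|_\Sigma\lesssim\varepsilon,\qquad\|Q-Q^0\|_\Sigma\lesssim\varepsilon\kappa^{1/2},\qquad\|\Gamma_P-1_{\Sigma_\kappa}\Gamma^0\|_D\lesssim\varepsilon\kappa^{1/2}.
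\end{equation}
The explicit kernel of the ball gives $|Q|\lesssim\varepsilon\kappa^{-N}|\lambda+i|^{-N}$ on $D$. On the layer it gives $|Q|+\xx|\partial_\lambda Q|\lesssim\varepsilon\kappa^{-N-1}\xx^{-N}$, so $\|\Gamma_Q\|_D\lesssim\varepsilon^2\kappa^{-N-1}$. Apply \eqref{exact} to $P$ and to $Q$. With $\Xi=P+Q$ we get
\begin{equation}\label{first}
|\ell_P(f)-\langle f,\Xi\rangle_D|\lesssim\varepsilon^{1+c}\|f\|_D,\qquad|\Xi|\lesssim(1+\|z\|)^{-2N}.
\end{equation}

\emph{Step 3: passage to $\Omega'$.} Note that $\|m\Xi\|_D\lesssim L^{-N}\lesssim\varepsilon^2$. Lemma \ref{cut} gives $\Xi'=\chi_L\Xi-v'\in A^2(\Omega')$ with $\|v'/m\|\lesssim\varepsilon^2$. For $f\in A^2(\Omega')$ it also gives $\chi_Lf-v\in A^2(D)$ with $\|v/m\|\lesssim\|f\|$. Insert the latter function in \eqref{first}. Since $m\lesssim\varepsilon^4$ near $o$, we obtain $|\ell_P(f)-\langle f,\Xi'\rangle_{\Omega'}|\lesssim\varepsilon^{1+c}\|f\|$. Hence the norm of $\ell_P$ on $A^2(\Omega')$ satisfies
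\begin{align*}
\|\ell_P\|^2&=2\re\ell_P(\Xi')-\|\Xi'\|^2_{\Omega'}+O(\varepsilon^{2+2c})\\
&=2\re\ell_P(\Xi)-\|\Xi\|_D^2+O(\varepsilon^{2+2c})\\
&=\|P\|_\Sigma^2-\|Q\|_\Sigma^2+\int dx\int_0^h|P+Q|^2d\tau+O(\varepsilon^{2+2c}).
\end{align*}
Expand in $\tau$. The cubic terms are $O(\varepsilon^{2+\theta}+\varepsilon^3\kappa^{-2N-2})$, and $\int hQ\overline P\,dx=\langle Q,Q^0\rangle$. With \eqref{shell} this gives
\begin{equation}\label{gram}
\|\ell_P\|^2=\|P\|_\Sigma^2+\int_{\partial\Sigma}h|P|^2dx+\frac12\int_{\partial\Sigma}h^2\partial_y|P|^2dx+\|Q^0\|_\Sigma^2+O(\varepsilon^{2+c}).
\end{equation}

\emph{Step 4: the quadratic form.} Let $P_\alpha$ be the orthonormal basis of $A^2(\Sigma)$ given by the monomials $\zeta^\alpha$. The Gram matrix $\mathcal K$ of the functionals $\ell_{P_\alpha}$ on $A^2(\Omega')$ is the matrix of Taylor coefficients of $K_{\Omega'}$ in this basis. Therefore
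\[
-u(o)=\log\det(\mathcal K_{\alpha\beta})_{|\alpha|,|\beta|\le1}-(n+2)\log\mathcal K_{00}.
\]
Polarize \eqref{gram} and expand this expression to second order. We have
\[
\sum_{|\alpha|\le1}|P_\alpha|^2-(n+2)|P_0|^2=-N(1-|\zeta|^2)|P_0|^2,\qquad h|P_0|^2dx=H\,d\sigma .
\]
So the linear term vanishes, and the terms with $h^2\partial_y$ contribute $-\frac N{2n}\|H\|^2$. Put
\[
T_{\alpha\beta}=\int hP_\alpha\overline{P_\beta}\,dx,\qquad a_k=\sum_{|\beta|=k}|T_{0\beta}|^2,\qquad b_k=\sum_{|\alpha|=1,\,|\beta|=k}|T_{\alpha\beta}|^2 .
\]
For $P=P_\alpha$ we have $\|Q^0\|^2=\sum_\beta|T_{\alpha\beta}|^2$. Since $b_0=a_1$, the remaining quadratic terms add up to
\begin{equation}\label{sum}
\tfrac12(b_1-Na_0)+\sum_{k\ge2}(b_k-Na_{k-1}).
\end{equation}
For a holomorphic polynomial homogeneous of degree $k$, the mean square on the ball is $n/(n+k)$ times that on the sphere. Identifying harmonics with homogeneous polynomials, we also have $(\zeta_jH)_{k,0}=\zeta_jH_{k-1,0}+(n+k)^{-1}\partial_{\bar j}H_{k,1}$. Hence
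\[
a_k=\frac{n+k}n\|H_{k,0}\|^2,\qquad b_k=\frac{N(n+k)}n\|H_{k-1,0}\|^2+\frac Nn\|H_{k,1}\|^2 .
\]
As $H$ is real, \eqref{sum} equals $\frac N{2n}\|H^\top\|^2$. This proves the formula for $u(o)$.

The tensor $W(o)$ is a smooth $U(n)$-equivariant function of $(\mathcal K_{\alpha\beta})_{|\alpha|,|\beta|\le2}$ which vanishes at the identity. Up to $O(\varepsilon^2)$ it is thus an equivariant linear function of $H$. Bochner tensors form the irreducible module of bidegree $(2,2)$, so this function depends only on $H_{2,2}$.

Finally, the middle estimate in \eqref{shell} holds for every $\kappa\in(0,1)$, and $\Pi1_{\Sigma_\kappa}$ is a compact operator. So $Q^0/\varepsilon$ stays in a fixed compact set. The formulas for $a_k$ and $b_k$ show that $H^\top$ is a bounded real-linear function of the $Q^0$ belonging to $P_\alpha$, $|\alpha|\le1$.
\end{proof}

\subsection{Improvement of flatness}
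Give $z'$ weight $1$ and $s$ weight $2$. Let $\mathcal P_d$ be the space of real polynomials in $x$ of weight at most $d$. Write $|f|_r$ for the root mean square of $f$ on $I_r$, and put
\[
E_d(q,r)=r^{-2}\min_{P\in\mathcal P_d}|\varphi_q-P|_r .
\]
For functions with bounded $C^{1,1}$ norm on $I_1$ we use the interpolation inequalities
\begin{equation}\label{GN}
\|f\|_{C^1}\lesssim|f|_1^{\theta},\qquad|\partial_sf|_1\lesssim|f|_1+\|\partial_s^2f\|_\infty,\qquad\theta=\frac2{2n+3}.
\end{equation}

\begin{proposition}\label{flat}
Let $a\in(0,1)\cup(1,2)$ and $d=2+\lfloor a\rfloor$. Suppose that $u=O(\delta^{a'})$ near $p_0$ for some $a'>a$. Then $E_d(q,r)\lesssim r^a$ for $q$ near $p_0$, and $|W|^2\lesssim|u|+\delta^{a(1+c/2)}$ near $p_0$, where $c=\theta/(8N)$.
\end{proposition}

\begin{proof}
Rescale at $q$ by a small number $R$, and write $\varphi$ and $E(r)$ for the rescaled graph function and its flatness. The $C^{1,1}$ bound, the lower Levi bound and $1$-admissibility are uniform in $q$ and $R$. We claim that there are uniform $\vartheta,r_*\in(0,1)$ such that, for $r\le r_*$,
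\begin{equation}\label{step}
E(\varrho)\le\varrho^a\ \text{ for all }\varrho\in[r,1]\quad\Longrightarrow\quad E(\vartheta r)\le(\vartheta r)^a .
\end{equation}

\emph{Normalization.} Assume the left side. Put $\varepsilon=r^a$, and let $P$ be the minimizer on $I_r$. The minimizers at scales $\varrho$ and $2\varrho$ have coefficients of weight $j$ differing by $O(\varrho^{2+a-j})$, and $j\le d<2+a$. Summing, we find that $P$ has bounded coefficients and $|\varphi-P|_\varrho\lesssim\varrho^{2+a}$ for $r\le\varrho\le1$. By \eqref{GN} at scale $r$,
\[
P(0)=O(r^2\varepsilon^\theta),\qquad\partial_{z'}P(0)=O(r\varepsilon^\theta),\qquad\partial_sP(0)=O(\varepsilon^\theta).
\]
Testing the lower Levi bound of $\varphi$ against a bump function on $I_r$ shows that the Hermitian part of $P$ is uniformly positive.

The affine change $\lambda\mapsto(1-i\partial_sP(0))(\lambda-iP(0))-2i\,\partial_{z'}P(0)\cdot z'$ makes the hypersurface $\{y=P\}$ tangent to $\{y=0\}$ at $0$. The first steps of the Chern--Moser normalization then bring it to the form $y=|z'|^2+O(\|x\|^4)$. They use only substitutions $z'\mapsto Az'+O(|z'|^2)$ and $\lambda\mapsto\lambda(1+b\cdot z')+O(|z'|^2)$. Let $\Psi$ be the resulting chart. Both $\Psi$ and $\Psi^{-1}$ are uniformly bounded on a fixed neighborhood of $0$, and they change $r\varepsilon^{\theta/2}+\|z\|$ by a bounded factor.

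In this chart $\Omega=\{y>|z'|^2+k(x)\}$. The function $k$ is bounded in $C^{1,1}$, and $|k|_\varrho\lesssim\varrho^{2+a}$ from $\varrho=r$ up to a fixed scale, since $2+a<4$. By \eqref{GN}, the rescaling $k_\varrho$ of $k$ by $\varrho$ satisfies
\begin{equation}\label{dyadic}
\|\partial_s^2k_\varrho\|_\infty\lesssim\varrho^2,\qquad|k_\varrho|_1+|\partial_sk_\varrho|_1\lesssim\varrho^a,\qquad\|k_\varrho\|_{C^1(I_1)}\lesssim\varrho^{a\theta}.
\end{equation}
Multiply $k$ by a cutoff at a small fixed scale $\varrho_0$. At that scale the new Levi form is a convex combination of those of $\Omega$ and $\Sigma$, up to $O(\varrho_0^{a\theta})$. So the new graph bounds a uniformly strongly pseudoconvex $C^{1,1}$ domain. This domain and $\Omega$ coincide, and are admissible, at a smaller fixed scale.

Rescale by $r$, and let $h$ be the cut-off function $k$ after this rescaling. Then $L\asymp1/r\ge\varepsilon^{-1/2}$. The shell $\xx\asymp T=(\varrho/r)^2$ has measure $O(T^n)$. By \eqref{dyadic}, on this shell $[h]$ has root mean square $O(\varepsilon T^{1+a/2})$ and supremum $O(T\varrho^{a\theta})$. As $a<2$ and $\varrho_0$ is small, \eqref{H} holds. Thus Proposition \ref{second} applies, and moreover $u(o)=O(r^{2a'})=o(\varepsilon^2)$.

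\emph{Compactness.} Fix $\vartheta$, and suppose that \eqref{step} fails along a sequence with $r\to0$. By Proposition \ref{second}, a subsequence of $H/\varepsilon$ converges in $L^2(\sigma)$ to some $H_\infty$ with $H_\infty^\perp=0$ and $\|H_\infty\|\le C$. Correspondingly $h/\varepsilon\to h_\infty$ in $L^2_{\rm loc}$. Since $r^2/\varepsilon\to0$, \eqref{dyadic} gives $\partial_s^2h_\infty=0$.

On harmonics of bidegree $(k,l)$, the suitably normalized Kohn Laplacian $\Box$ and the generator $\mathcal T$ of the circle action have eigenvalues $l(k+n-1)$ and $k-l$ \cite{F}. Hence
\[
\Box(\Box-\mathcal T-n)\,\overline\Box(\overline\Box+\mathcal T-n)H_\infty=0 .
\]
The characteristic covectors of this operator annihilate the complex tangent space, and $\partial_s$ is transverse to that space. The two equations therefore form an overdetermined elliptic system. It follows that $\|h_\infty\|_{C^4(I_1)}\le C$, with $C$ independent of $\vartheta$.

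Let $P'\in\mathcal P_d$ be the weighted Taylor polynomial of $h_\infty$. The hypersurface $y=|z'|^2+r^2\varepsilon P'(z'/r,s/r^2)$ has bounded coefficients. Its preimage under $\Psi$ is the graph of a function $\tilde\varphi$ with bounded $C^4$ norm, and $|\varphi-\tilde\varphi|_{\vartheta r}\le r^2\varepsilon(C\vartheta^{d+1}+o(1))$. Replacing $\tilde\varphi$ by its weighted Taylor polynomial costs $O(r^{d+1})=o(r^2\varepsilon)$. Thus
\[
E(\vartheta r)\le(C\vartheta^{d-1}+o(1))\,r^a .
\]
Since $d-1>a$, this is a contradiction if $\vartheta$ was fixed small enough. This proves \eqref{step}.

\emph{Conclusion.} Twice differentiability gives $E_d(p_0,R)\to0$ as $R\to0$, and $E_d(q,R)$ is continuous in $q$. So we can fix $R$ such that $E(\varrho)\le\varrho^a$ on $[\vartheta r_*,1]$ for all $q$ near $p_0$. By \eqref{step} this bound holds for all $\varrho\le1$.

The minimizers then converge to a polynomial $P$ with $P(0)=0$ and $dP(0)=0$, which can be used in the normalization for every $r$. For this $P$ the chart $\Psi$ is the identity on $z'=0$. So $o$ is the point on the normal at $q$ with $\delta=R^2r^2$, and Proposition \ref{second} gives the bound for $W$ there.
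\end{proof}

\begin{proof}[Proof of Theorem \ref{bochner}]
By Theorem \ref{decay}, Proposition \ref{flat} applies with some small $a$. Thus $E_2(q,r)\to0$ uniformly near $p_0$. Hence all scaling limits there are quadrics, and $|\partial\Phi|\to1$. The second part of Theorem \ref{decay} and interpolation give the bounds for $\nabla^ku$. Now apply Proposition \ref{flat} again, with $a<2$ so close to $2$ that $a(1+c/2)>2$.
\end{proof}

\section{Sphericity of the boundary}

\subsection{Improved decay from the Bianchi identity}

\begin{lemma}\label{alg}
For a Bochner tensor $W$ and a unit $(1,0)$-vector $\nu$, we have $|\iota_\nu W|^2\le\frac n{n+2}|W|^2$.
\end{lemma}

\begin{proof}
Take a unitary frame whose last vector is $\nu$. Let $m_k$ be the sum of the squared moduli of the components in which the index $n$ occurs exactly $k$ times. The curvature symmetries give $4|\iota_\nu W|^2=\sum km_k$. Let Greek indices run from $1$ to $n-1$. As $W$ is trace-free,
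\[
\sum_\alpha W_{\alpha\bar\alpha n\bar l}=-W_{n\bar nn\bar l},\qquad\sum_{\alpha,\beta}W_{\alpha\bar\alpha\beta\bar\beta}=W_{n\bar nn\bar n}.
\]
The second sum is a trace on $\mathrm{Sym}^2\C^{n-1}$. By Cauchy--Schwarz,
\[
m_2\ge\frac{4m_4}{n-1},\qquad m_0\ge\frac{2m_4}{n(n-1)},\qquad m_1\ge\frac{m_3}{n-1}.
\]
These inequalities give $\sum\bigl(k-\frac{4n}{n+2}\bigr)m_k\le-\frac{(n-2)^2}{(n-1)(n+2)}m_3\le0$.
\end{proof}

\begin{proposition}\label{price}
Near $p_0$ we have $\Theta=O(\delta^{11/5})$ and $\int|\Theta|^2\delta^{-13/2}dV<\infty$.
\end{proposition}

\begin{proof}
By Theorem \ref{bochner} it suffices to treat $W$. We compute in unitary frames. By the second Bianchi identity, $\nabla_mW_{i\bar jk\bar l}-\nabla_iW_{m\bar jk\bar l}$ and the divergence of $W$ are $O(|\nabla^3u|)$. Hence the tensor
\[
\mathcal S_{m\bar i}=|W|^2g_{m\bar i}-2W_{m\bar jk\bar l}\overline{W_{i\bar jk\bar l}}
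\]
satisfies $\nabla_i\mathcal S_{m\bar i}=O(|W||\nabla^3u|)$. Its trace is $(n-2)|W|^2$. For a positive weight $\omega$ it follows that
\begin{equation}\label{div}
\nabla_i(\omega\Phi_{\bar m}\mathcal S_{m\bar i})=\omega\bigl((n-2)|W|^2+(\log\omega)_i\Phi_{\bar m}\mathcal S_{m\bar i}+O(|W||\nabla^3u|)\bigr).
\end{equation}
By Lemma \ref{alg}, the eigenvalues of $\mathcal S$ lie between $-\frac{n-2}{n+2}|W|^2$ and $|W|^2$. Recall that $|\partial\Phi|\to1$ and $n\ge3$. Suppose that $\partial\log\omega$ is sufficiently close to $b\,\partial\Phi$, with $b$ in a compact subinterval of $(2-n,n+2)$. Then the first two terms in the bracket have real part at least $c'|W|^2$ for some $c'>0$.

Fix $w\in\Omega$ near $p_0$, and put $d=\delta(w)+\|z\|^2$ in the coordinates at its nearest boundary point. By \eqref{metric}, $t\lesssim d$ and $|\nabla d|\lesssim(td)^{1/2}$. For small $\gamma,\eta>0$ let
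\[
\omega_0=t^{n-11/2}\max(t,\gamma d)^{1-n}\min(1,t/\eta)^{7/2-c_1}.
\]
Almost everywhere $\partial\log\omega_0=b\,\partial\Phi+O(\gamma^{1/2})$ with $2-n+c_1\le b\le9/2$. Fix $\gamma$ small. Take $\omega=\chi^M\omega_0$, where $M$ is large and $\chi$ is a Euclidean cutoff with small support, equal to $1$ near $p_0$.

Since $|\nabla\chi|\lesssim t^{1/2}$, the term $M\partial\log\chi$ is small except where $\chi\lesssim t^{1/2}$. For large $M$, that region contributes $O(1)$ to all integrals below. We have $dV_g\asymp t^{-N}dV$ and $W=O(t^{1+c_1})$, so for fixed $\eta$ the vector field in \eqref{div} and its divergence are integrable. Using cutoffs in $\Phi$, we see that the divergence has integral zero.

Now absorb the term $|W||\nabla^3u|$ and let $\eta\to0$. For $11/4<a<3$ we obtain
\[
\int\chi^M|W|^2t^{-13/2}d^{1-n}dV\lesssim1+\int\chi^Mt^{2a-13/2}d^{1-n}dV\lesssim1,
\]
uniformly in $w$, because a shell $d\asymp T$ contributes $O(T^{2a-9/2})$ to the second integral. As $d$ is bounded, this proves the integral estimate. It also shows that the $L^2(g)$ norm of $W$ on a $g$-ball of fixed radius about $w$ is $O(\delta(w)^{9/4})$. Interpolation gives the pointwise estimate.
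\end{proof}

\subsection{Proof of Theorem \ref{spherical}}
Use the coordinates at $p_0$, and now put $\tau=y-\varphi_{p_0}(x)$. On $\mathcal E=\C\oplus T^{*1,0}$ consider the indefinite Hermitian form $(|f|^2-|\xi|^2)/t$ and the positive norm given by $(|f|^2+|\xi|^2)/t$. Let $D$ be the Chern connection of the latter, and define
\[
\mathcal D_i(f,\xi)=(D_if-\xi_i,\ D_i\xi_k),\qquad\mathcal D_{\bar j}(f,\xi)=(\partial_{\bar j}f,\ \partial_{\bar j}\xi_k-g_{k\bar j}f).
\]
Connections of this kind are standard in complex hyperbolic geometry; compare \cite{BE,MM}. Direct computation shows that $\mathcal D$ preserves the indefinite form. Its curvature $\mathcal F$ has type $(1,1)$, and $\mathcal F_{i\bar j}(f,\xi)=(0,-\Theta_{i\bar jk}{}^l\xi_l)$.

\emph{Step 1: an almost parallel frame.} Put $\epsilon=1/100$. For a real vector $X$, the operator $\mathcal D_X-D_X$ has norm $|X^{1,0}|$. Since the scaling limits are quadrics, this is at most $(\frac12+\epsilon)/\tau$ for $X=\partial_y$ near $p_0$. So vertical parallel transport between heights $\tau'<\tau$ has norm at most $(\tau/\tau')^{1/2+\epsilon}$ in either direction.

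On a piece of a hyperplane $y=\text{const}$ above $p_0$, choose a smooth frame $e_0,\dots,e_n$ that is orthonormal with signs $(+,-,\dots,-)$. Transport it vertically downwards. Then $|e_a|\lesssim\tau^{-1/2-\epsilon}$. The connection matrix has the form $\sum A_k\,dx_k$, and $\partial_yA_k$ is the matrix of $\mathcal F(\partial_y,\partial_{x_k})$. By Proposition \ref{price} this matrix is $O(\tau^{11/5-3-2\epsilon})$, which is integrable. Hence the pullbacks $A^\tau$ of the connection matrix to the level sets of $\tau$ converge uniformly, as $\tau\to0$, to a continuous form $A^0$.

For Euclidean unit vectors $X,Y$ tangent to a level set, \eqref{metric} gives $|X\wedge Y|\lesssim\tau^{-3/2}$. So the curvature of $A^\tau$ is $O(\tau^{-5/2-2\epsilon}|\Theta|)$. By Proposition \ref{price} it tends to zero in $L^2(dx)$ along a sequence $\tau\to0$. The holonomy of $A^\tau$ around a rectangle differs from the identity by at most a constant times the integral of the norm of the curvature. By Fubini's theorem, $A^0$ has trivial holonomy around almost every coordinate rectangle, and by continuity around all of them. Thus $A^0$ has a $C^1$ parallel frame.

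After a $C^1$ change of orthonormal frame depending only on $x$, we may therefore assume $A^0=0$. Then $\mathcal D_{\partial_{x_k}}e_a$ is obtained by applying to $e_a$ the vertical integral of the transported curvature. The norm of that integral is
\[
\lesssim\int_0^\tau(\tau/\tau')^{1+2\epsilon}\,\tau'^{\,1/5}\,d\tau'\lesssim\tau^{6/5}.
\]
Let $f_a$ be the first component of $e_a$. Using the Euclidean norm for $\db f_a$, we conclude that
\[
|f_a|\lesssim\tau^{-\epsilon},\qquad|\db f_a|\lesssim\tau,\qquad|f_0|^2-\sum_{j\ge1}|f_j|^2=t .
\]
The last identity comes from expanding $(t,0)$ in the orthonormal frame.

\emph{Step 2: holomorphic correction.} Extended by zero outside $\Omega$, the form $\db f_a$ is continuous and $\db$-closed near $p_0$. After a quadratic change of coordinates, $\varphi_{p_0}(z',0)=|z'|^2+o(|z'|^2)$. The small discs parallel to the $z_1$-axis near $p_0$ then meet $\overline\Omega$ in compact sets, and an open family of them misses $\overline\Omega$. The Cauchy transform in $z_1$ gives a continuous solution of $\db v_a=\db f_a$. It vanishes on those discs, and hence, by the identity theorem, on the exterior of $\Omega$ near $p_0$.

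In a quadric there is an analytic disc centered at $o$ whose boundary lies outside the closure. By scaling, each $w\in\Omega$ near $p_0$ is the center of an analytic disc with boundary outside $\Omega$ and derivative $O(\delta(w)^{1/2})$, on which $\tau\lesssim\delta(w)$. The Cauchy--Pompeiu formula on this disc gives $v_a(w)=O(\delta(w)^{3/2})$.

Put $\tilde f_a=f_a-v_a$ and $F=(\tilde f_1,\dots,\tilde f_n)/\tilde f_0$. Then $F$ is a holomorphic map into $\B^n$, and
\begin{equation}\label{pot}
|\tilde f_0|^2(1-|F|^2)=t(1+o(1)),\qquad\text{so that}\quad\delta^2\lesssim1-|F| .
\end{equation}

\emph{Step 3: $F$ is a chart.} Let $g_\B=-\partial\db\log(1-|\zeta|^2)$. Rescale along any sequence tending to the boundary near $p_0$, and compose $F$ with automorphisms of $\B^n$ so that $o\mapsto0$. By Montel's theorem and \eqref{pot}, a subsequence converges to an isometry. Hence $F^*g_\B-g\to0$, with all derivatives, as $\delta\to0$. In particular $F$ is locally biholomorphic near $p_0$.

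In a scaling limit, vertical lines near $p_0$ become nearly vertical lines in the totally geodesic half-plane $z'=0$. Their images under $F$ therefore have small geodesic curvature, and so are uniform quasi-geodesics of the ball. This gives $1-|F|\lesssim\delta^{c'}$ for some $c'>0$, and then $|F'|\lesssim\delta^{c'/2-1}$. Thus $F$ extends continuously to the boundary, with $|F|=1$ there.

Let $b=F(p_0)$ and $C_\varrho=\B^n\cap\{|\zeta-b|<\varrho\}$. Choose a connected one-sided neighborhood $U$ of $p_0$ with $F(U)\subset C_\varrho$, and a point $w\in U$ close to $p_0$. Let $\gamma$ be a geodesic of the ball from $F(w)$ to a point of $C_\varrho$. Its lift starting at $w$ has finite $g$-length, so it cannot reach $\partial\Omega$. By \eqref{metric} and \eqref{pot}, the Euclidean length of the lift is $\lesssim\int_\gamma(1-|\zeta|)^{1/4}ds_{g_\B}$, which tends to $0$ with $\varrho$.

So for small $\varrho$ all these geodesics lift. Their endpoints define a holomorphic map $G:C_\varrho\to\Omega$ with $F\circ G=\mathrm{id}$. The image of $G$ is open and closed in $F^{-1}(C_\varrho)$, so it contains $U$. Finally $|G'|\lesssim(1-|\zeta|)^{-3/4}$, so $G$ also extends continuously. Hence $p_0$ is spherical. \qed

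\section{Analytic continuation across a spherical boundary point}

\subsection{The kernel in the spherical chart}
We now use $\zeta=F$ as a coordinate near $p_0$. The next statement is of the type proved by Bell \cite{Be}. We include a proof because $\Omega$ is neither smooth nor bounded.

\begin{proposition}\label{analytic}
On the diagonal, $K_\Omega-K_{\B^n}$ extends real analytically to a neighborhood of $b$ in $\C^n$.
\end{proposition}

\begin{proof}
Let $k_w$ and $K_w$ be the reproducing elements of $\B^n$ and $\Omega$ at $w$. Let $\chi$ be a real cutoff with small support, equal to $1$ near $b$. It defines a smooth function on $\Omega$. For $f\in A^2(\Omega)$ and $w\in\B^n$ near $b$, we have (compare \cite{C})
\begin{equation}\label{CP}
f(w)=\langle f,\chi k_w\rangle+\int fX_w\,dV,
\end{equation}
where
\begin{gather*}
X_w=\frac{\overline{k_w}}n\,(1-\mu_w^{-n})\,\frac{1-w\cdot\bar\zeta}{1-|w|^2}\sum_j(\bar\zeta_j-\bar w_j)\partial_{\bar j}\chi,\\
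\mu_w=1-\frac{(1-|w|^2)(1-|\zeta|^2)}{|1-w\cdot\bar\zeta|^2}.
\end{gather*}
Indeed, the Cauchy--Pompeiu formula at the center of the ball is the divergence theorem for $(1-|\zeta|^{-2n})\sum\bar\zeta_j\partial_{\bar j}$, a field which vanishes on the sphere. Moving the center to $w$ by an automorphism and applying the result to $\chi f$ gives \eqref{CP}.

The factor $1-|w|^2$ cancels in $X_w$. So $X_w\in L^2$ is real analytic for $w$ in a full neighborhood $V$ of $b$. The same holds for the restriction of $k_w$ to $\B^n\cap\operatorname{supp}(1-\chi)$.

For small $c'>0$, the function $\max(|\zeta|^2-1-\frac12|\zeta-b|^2,-c')$ extends to a bounded plurisubharmonic function on $\Omega$. We may assume that it is uniformly strictly plurisubharmonic on $\operatorname{supp}\chi$. By the $L^2$ estimate, the minimal solution $v_w\in L^2(\Omega)$ of $\db v_w=k_w\db\chi$ is real analytic in $w\in V$. Let $\Pi_\Omega$ be the Bergman projection. Then \eqref{CP} says that
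\[
K_w=\chi k_w+\eta_w,\qquad\eta_w=\Pi_\Omega\overline{X_w}-v_w,
\]
and $\eta_w$ is real analytic on $V$. So is $\langle K_w,\eta_w\rangle=\int(\chi k_w+\eta_w)X_w\,dV$. Expanding $\|K_w-\eta_w\|^2=\|\chi k_w\|^2$ gives
\[
K_\Omega(w)-K_{\B^n}(w)=2\re\langle K_w,\eta_w\rangle-\|\eta_w\|^2-\int_{\B^n}(1-\chi^2)|k_w|^2dV .
\]
Each term on the right is real analytic on $V$.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{balanced}}
Clearly (4) implies (1). For (1)$\Rightarrow$(2) we argue as in \cite{EG}. The gradient of $S_\Omega$ has bounded $g$-norm, so its Euclidean components tend to zero at the boundary near $p$. If they are holomorphic, they vanish by Rad\'o's theorem. If (2) holds, the constant is $-n$ by \eqref{ae}, which gives (3).

Assume (3). Theorem \ref{spherical} provides a spherical point $p_0$. Put $r_0=1-|\zeta|^2$ in its chart. By Proposition \ref{analytic}, $K_\Omega=K_{\B^n}(1+r_0^NE)$ with $E$ real analytic near $b$. Hence $g-g_\B$ has norm $O(r_0^N)$, and $u=O(r_0^N)$. Moreover $t=K_\Omega^{-1/N}$ is real analytic near $b$. So is $u$, because
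\[
J_\Omega=(-N)^n\det\begin{pmatrix}t&t_{\bar j}\\ t_i&t_{i\bar j}\end{pmatrix}.
\]
Suppose $u\not\equiv0$. Then $u=\alpha r_0^k$, where $k\ge n+1$ and $\alpha$ is real analytic and does not vanish identically on the sphere near $b$. It follows that
\[
\Delta u=k(k-n)\alpha r_0^k+o(r_0^k).
\]
But $\Delta u$ vanishes to infinite order, by (3), \eqref{basic} and \eqref{pot}. This contradiction shows that $J_\Omega=c_n$ on an open set. After clearing denominators, $J_\Omega=c_n$ is a real-analytic identity on $\Omega$. Thus $\det g_\Omega=c_nK_\Omega$ wherever $K_\Omega>0$. On that set $g_\Omega$ is positive definite and $\mathrm{Ric}=-g_\Omega$. This proves (4). \qed

\medskip
For Corollary \ref{balanced}, make a linear change so that $\operatorname{vol}\Omega=\operatorname{vol}\B^n$ and $\int_\Omega z_i\bar z_j\,dV=\mu\delta_{ij}$. Homogeneous polynomials of different degrees are orthogonal, so $J_\Omega(0)=(\operatorname{vol}\Omega)^{n+1}/\mu^n$. By Theorem \ref{main} this equals $c_n$. Hence $\int_\Omega|z|^2dV=\int_{\B^n}|z|^2dV$, and therefore
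\[
\int(1_\Omega-1_{\B^n})(|z|^2-1)\,dV=0 .
\]
The integrand is nonnegative, so $\Omega$ and $\B^n$ agree up to a null set. The Minkowski function of $\Omega$ is plurisubharmonic and equals $|z|$ almost everywhere, hence everywhere. \qed

\end{document}
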